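\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bZ}{\mathbf Z}\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}\newcommand{\bC}{\mathbf C}
\newcommand{\bP}{\mathbf P}\newcommand{\bT}{\mathbf T}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\rk}{rk}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\pf}{\noindent{\em Proof}: }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\centerline{\Large\bf The Exact Anomaly Condition for Rigidity in $K$-Theory}
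\vskip 8mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Liu, Ma and Zhang proved rigidity and vanishing theorems in $K$-theory for families of twisted Spin$^c$ Dirac operators, assuming that an equivariant Pontrjagin class and a Chern class modulo $N$ cancel on the total space. We show that less is needed. It suffices that the two ordinary classes be {\em neutral} and that a signed sum of squared weights be constant on the fixed point set. Classes coming from the base, the orbit space or the fundamental group are neutral. We also prove the converse: no weaker condition on these data implies rigidity.

\setcounter{section}{-1}
\section{\normalsize Introduction}

Let $\pi:M\to B$ be a smooth fibration of closed manifolds, with connected base and with fibre $X$ of dimension $2l>0$. Let $S^1$ act on $M$ preserving the fibres. The index of an invariant family of elliptic operators lies in $K_{S^1}(B)=K(B)[z,z^{-1}]$, where $z$ is the standard character. The family is {\em rigid} if its index lies in $K(B)$. This includes the torsion of the index, which the Chern character does not see.

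Let $V$ be an equivariant real bundle of even rank on $M$, and $W$ an equivariant complex bundle. Suppose for now that $V$ and $TX\oplus W$ have invariant spin structures. Then $TX$ has a Spin$^c$ structure with determinant line $\det W$. We denote its Dirac operator by $D^X$; in [{\bf LMZ2}] it is written $D^X\otimes(K_W\otimes K_X^{-1})^{1/2}$. Fix $N\ge1$, and let the cyclic group $G_y$ of order $N$ act on $W$ through its standard character $y$. With real bundles complexified, put
\begin{align*}
Q_1(W)&=\bigotimes_{k\ge0}\Lambda_{-q^k/y}(\overline W)\otimes\bigotimes_{k\ge1}\Lambda_{-q^ky}(W),\\
R_{1,2}(V)&=(S^+(V)\pm S^-(V))\otimes\bigotimes_{k\ge1}\Lambda_{\pm q^k}(V),\qquad
R_{3,4}(V)=\bigotimes_{k\ge1}\Lambda_{\mp q^{k-1/2}}(V).
\end{align*}
We study the operators
\begin{equation}\label{D}
\cD_i=D^X\otimes\bigotimes_{k\ge1}\Sym_{q^k}(TX)\otimes Q_1(W)\otimes R_i(V),\qquad i=1,2,3,4.
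\end{equation}

For $B$ a point, the rigidity of such operators was predicted by Witten [{\bf W}]. It was proved, in various degrees of generality, by Taubes [{\bf T}], Bott--Taubes [{\bf BT}], Hirzebruch [{\bf H}], Krichever [{\bf K}], Liu [{\bf L}] and Dessai [{\bf De}]. Families were treated on the Chern character level in [{\bf LM}], and in $K$-theory by Liu, Ma and Zhang [{\bf LMZ1}], [{\bf LMZ2}]. Let $u$ generate $H^2(BS^1;\bZ)$. Theorem 2.1 of [{\bf LMZ2}] says that if
\begin{equation}\label{old}
\tfrac12p_1(V+W-TX)_{S^1}=e\,u^2\ \text{ in }H^4_{S^1}(M;\bZ),\qquad c_1(W)\equiv0\pmod N,
\end{equation}
then the $\cD_i$ are rigid for $e=0$ and have index zero for $e<0$. Later results of this kind, such as [{\bf AB}], [{\bf A}], [{\bf YL}] and [{\bf GLW}], also assume an identity between equivariant classes. In another direction, Wiemeler [{\bf Wi}] showed that the classical elliptic genus of a single manifold is rigid as soon as the universal cover is spin.

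Our aim is to find out exactly how much of (\ref{old}) is needed. We keep only the ordinary classes
\[
\lambda=\tfrac12p_1(V+W-TX)\in H^4(M;\bZ),\qquad c_1(W)\bmod N\in H^2(M;\bZ_N),
\]
and one integer for each component $F_\alpha$ of the fixed point set $F$:
\[
e_\alpha=\tfrac12\bigl(|\mu^V|^2+|\mu^W|^2-|\mu^X|^2\bigr).
\]
Here $\mu^V,\mu^W,\mu^X$ are the vectors of rotation numbers of $V,W,TX$ on $F_\alpha$. For an $S^1$-manifold $Z$, write $Z(n)$ for the fixed point set of $\bZ_n\subset S^1$.

\begin{defn}\label{neutral}{\rm
A class $a\in H^k(Z;A)$ is {\em neutral} if the following holds for every $n\ge1$ and every component $Z_0$ of $Z(n)$ whose fixed point set $F_0=Z_0^{S^1}$ is not empty. The class $a|_{Z_0}$ has a lift to $H^k_{S^1/\bZ_n}(Z_0;A)$ whose restriction to $F_0\times B(S^1/\bZ_n)$ is pulled back from $F_0$.}
\end{defn}

We will see that classes pulled back from $B$, from $M/S^1$ or from $B\pi_1(M)$ are neutral. A class of degree two is neutral exactly when it vanishes on all rotating spheres. Our first result extends [{\bf LMZ2}, Theorem 0.1], with a hypothesis on the fibre alone.

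\begin{thm}\label{A}
Let $TX$ have an invariant almost complex structure. If $c_1(X)$ takes values in $N\bZ$ on all maps $S^2\to X$, then $D^X\otimes\bigotimes_{k\ge1}\Sym_{q^k}(TX)\otimes Q_1(T^{(1,0)}X)$ is rigid.
\end{thm}

For example, this covers the projectivization of any equivariant bundle $E\to B$ of rank $N$, whereas (\ref{old}) requires $c_1(E)\equiv0\pmod N$. The general result is as follows.

\begin{thm}\label{B}
Suppose that $\lambda$ and $c_1(W)\bmod N$ are neutral, and that $e_\alpha=e$ for all $\alpha$. Then the $\cD_i$ are rigid if $e=0$, and have index zero in $K_{G_y\times S^1}(B)[[q^{1/2}]]$ if $e<0$. If $e>0$, a term $q^mz^h$ can occur in the index only when $h^2\le4em+e^2$.
\end{thm}

Theorem \ref{main} below is a little more general. It allows $V$ to be non-spin, and it contains a $K$-theory version of Wiemeler's theorem for families.

Theorem \ref{converse} is the converse. Every pair of classes that are not both neutral, even if the failure is pure torsion, pulls back to the anomaly of a non-rigid family with any prescribed constant $e$. Likewise, rigidity fails as soon as any two values are allowed for the $e_\alpha$. This classifies the hypotheses on these data that force rigidity. An individual family may still be rigid for other reasons.

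A different weakening of (\ref{old}) is proposed in [{\bf LMZ2}, Theorem 2.2]. We show by an example that it is too weak in the presence of torsion. Theorem 2.1 of [{\bf LMZ2}] is not affected, being a special case of Theorem \ref{B}.

The idea of shifting $z$ by rational powers of $q$ and passing to the manifolds $M(n)$ is due to Taubes and Bott--Taubes, and its $K$-theory form is due to Liu--Ma--Zhang. The description of the anomaly by a quadratic form on a cocharacter lattice follows Ando [{\bf A}]. Rotating spheres appear in [{\bf BT}, \S9] and [{\bf Wi}]. In our proof, the line bundle needed on $M(n)$ is obtained from a Gysin sequence on a flag bundle, without extracting $n$-th roots.

Section 1 collects the facts we need on localization and on neutral classes. In Section 2 we state the main theorems and reduce them to two intermediate results. These are established in Sections 3 and 4.

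\section{\normalsize Localization in $K$-theory and neutral classes}

We first recall the fixed point formula, and then describe the obstruction to neutrality.

\subsection{\normalsize The fixed point formula for families}

Each $F_\alpha$ fibres over $B$, with fibre $Y_\alpha$. Each component $M_0$ of $M(n)$ also fibres over $B$, with vertical tangent bundle $TX(n)$. Write $TX\otimes\bC|_F=\bigoplus_{v\in\bZ}z^vT_v$, where $S^1$ acts trivially on the $T_v$, and put
\[
\eu_n=\prod_{v\in n\bZ,\ v\ne0}\Lambda_{-z^v}(T_v).
\]
Let $\cS$ be the multiplicative set generated by the $1-z^v$, $v\neq0$. Let $\ind$ denote the family index [{\bf AS}] on symbol classes.

By Segal's localization theorem [{\bf S}, \S4], an equivariant $K$-class that vanishes on the fixed point set is annihilated by an element of $\cS$. We also use the Atiyah--Segal formula [{\bf ASe}], whose proof applies unchanged to families (compare [{\bf LMZ1}, \S1]). For $\varsigma\in K_{S^1}(TX(n)|_{M_0})$ it reads
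\begin{equation}\label{loc}
\ind\varsigma=\sum_{F_\alpha\subset M_0}\ind\bigl(\varsigma|_{TY_\alpha}/\eu_n\bigr)
\quad\text{in }\cS^{-1}K(B)[z,z^{-1}].
\end{equation}
No torsion is lost in (\ref{loc}). Indeed, elements of $\cS$ have extreme coefficients $\pm1$, so they act injectively on $A[z,z^{-1}]$ for every abelian group $A$. For the same reason, elements of $\cS^{-1}A[z,z^{-1}]$ can be expanded at $z=0$ and at $z=\infty$.

The group $G_y$ acts trivially on all spaces. Including it amounts to tensoring with $\bZ[y]/(y^N-1)$.

\subsection{\normalsize Neutral classes}

From now on $Z$ is a closed $S^1$-manifold. Call a continuous map $f:M\to Z$ {\em weakly equivariant} if $f(gx)=g^kf(x)$ for some fixed $k\ge1$. This is the natural notion here, because replacing an action by its $k$-fold multiple does not affect rigidity.

\begin{lemma}\label{natural}
Neutral classes form a group, and are preserved by pull-back under weakly equivariant maps. A class is neutral if it is pulled back by an invariant map, or by any map to a space $K(\Pi,1)$.
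\end{lemma}

\pf A weakly equivariant map sends $M(n)$ to $Z(n')$, where $n'=n/\gcd(n,k)$. It does so equivariantly for the homomorphism $S^1/\bZ_n\to S^1/\bZ_{n'}$ induced by $g\mapsto g^k$, so lifts pull back to lifts. The statements on sums and on invariant maps are clear.

If $Z_0$ has a fixed point, then its Borel construction has the same fundamental group as $Z_0$. A map $Z_0\to K(\Pi,1)$ therefore extends over the Borel construction. On $F_0\times B(S^1/\bZ_n)$ the extension factors through $F_0$ up to homotopy. \fin

Let $(L,L_0)$ be a finite polyhedral pair with a Hermitian line bundle $\cP$ on $L$. Using the circle and disc bundles, put
\[
\Sigma(L)=S(\cP)\cup D(\cP|_{L_0}),
\]
with projection $\rho:\Sigma(L)\to L$. The circle acts by scalars, with fixed point set $L_0$. The pair $(D(\cP),\Sigma(L))$ and the Thom isomorphism give a natural exact sequence
\begin{equation}\label{sigma}
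H^k(L;A)\xrightarrow{\ \rho^*\ }H^k(\Sigma(L);A)\xrightarrow{\ \sigma\ }H^{k-1}(L,L_0;A).
\end{equation}

Let $Z_0$ be as in Definition \ref{neutral}, and identify $S^1/\bZ_n$ with $S^1$ by $g\mapsto g^n$. Take
\[
J=(Z_0\times S^7)/S^1,\qquad J_0=F_0\times\bC\bP^3,\qquad S(\cP)=Z_0\times S^7 .
\]
The projections to $Z_0$ and to $F_0$ define an equivariant map $f_0:\Sigma(J)\to Z_0$.

\begin{lemma}\label{obstruction}
For $k\le4$, a class $a\in H^k(Z_0;A)$ has a lift as in Definition \ref{neutral} if and only if $\sigma(f_0^*a)=0$.
\end{lemma}

\pf In these degrees $J$ computes the equivariant cohomology of $Z_0$, and $H^{k-1}(J_0)\to H^{k-1}(F_0\times S^7)$ is onto. By Mayer--Vietoris, $H^k(\Sigma(J))$ injects into $H^k(Z_0)\oplus H^k(J_0)$. The image of $f_0^*a$ is $(a,a|_{F_0}\times1)$. So the required lifts are exactly the classes $\tilde a\in H^k(J)$ with $\rho^*\tilde a=f_0^*a$. Now use (\ref{sigma}). \fin

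A {\em rotating sphere} in $Z$ is a continuous map $f:\bC\bP^1\to Z$ such that $f(g^n\zeta)=gf(\zeta)$ for some $n\ge1$, where $\zeta$ is the affine coordinate.

\begin{lemma}\label{spheres}
A class $c\in H^2(Z;A)$ is neutral if and only if it vanishes on every rotating sphere.
\end{lemma}

\pf For the standard rotation, $H^2_{S^1}(\bC\bP^1;A)$ restricts injectively to the two poles. Hence a neutral class of degree two on a rotating $\bC\bP^1$ is zero, and Lemma \ref{natural} gives one direction.

Conversely, suppose that $\sigma(f_0^*c)\ne0$ in $H^1(J,J_0;A)$. Since $J$ is connected and $J_0\neq\emptyset$, this class is nonzero on some path with endpoints in $J_0$. The space $\Sigma([0,1])$ over this path is a rotating sphere on which $c$ is nonzero. \fin

\section{\normalsize Rigidity and vanishing for neutral anomalies}

The main theorems are stated in Section 2.1. They are derived in Sections 2.3 and 2.4 from two results formulated in Section 2.2. Section 2.5 contains the example announced in the introduction.

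\subsection{\normalsize The main theorems}

By a {\em family} we mean data $(M\to B,V,W)$ as in the introduction, where we require only that $TX$ and $V$ be oriented and that $TX\oplus V\oplus W$ have an invariant spin structure. Then $\lambda$, $\cD_1$ and $\cD_2$ are defined. If $V$ also has an invariant spin structure, we speak of a {\em spin family}. The operators $\cD_3$ and $\cD_4$ are considered only for spin families. Let $\Ind(\cD_i,m,h)\in K_{G_y}(B)$ be the coefficient of $q^mz^h$ in $\Ind\cD_i$.

\begin{thm}\label{main}
Suppose that $\lambda$, $c_1(W)\bmod N$ and $w_2(V)$ are neutral, and that $e_\alpha=e$ for all $\alpha$. Then $\Ind(\cD_i,m,h)=0$ unless
\begin{equation}\label{support}
m+ph+p^2e\ge0\qquad\text{for all }p\in\bZ.
\end{equation}
In particular:

i) if $e=0$, then $\cD_i$ is rigid;

ii) if $e<0$, then $\Ind\cD_i=0$;

iii) if $e>0$, then $\Ind(\cD_i,m,h)=0$ for $h^2>4em+e^2$.
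\end{thm}

Theorem \ref{B} is the case of spin families. For Theorem \ref{A}, take $V=0$ and $W=T^{(1,0)}X$, so that $\lambda=0$ and $e_\alpha=0$. The projection to $B$ of a rotating sphere in $M$ factors through an interval. The sphere is therefore homotopic into a fibre, and Lemma \ref{spheres} shows that $c_1(W)\bmod N$ is neutral.

The same argument applies to $V=TX$ and $W=0$. It shows that the loop space signature operator $\cD_1$ is rigid for every oriented fibration whose fibre has spin universal cover. For $B$ a point this is the main theorem of [{\bf Wi}].

To state the converse, let $Z$ have a fixed point. Let $a\in H^4(Z;\bZ)$ and $c\in H^2(Z;\bZ_N)$, and let $\cE\subset\bZ$ be non-empty. A spin family has {\em type} $(a,c,\cE)$ if all $e_\alpha$ lie in $\cE$ and there is a weakly equivariant map $f:M\to Z$ with
\[
\lambda=f^*a,\qquad c_1(W)\bmod N=f^*c.
\]

\begin{thm}\label{converse}
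The operators $\cD_1,\dots,\cD_4$ are rigid for all spin families of type $(a,c,\cE)$ if and only if $a$ and $c$ are neutral and $\cE=\{e\}$ with $e\le0$. Their indices vanish for all such families if and only if, in addition, $e<0$.
\end{thm}

\subsection{\normalsize Two intermediate results}

Let $A_\alpha$ be the restriction to $TY_\alpha$ of the symbol class of $D^X\otimes Q_1(W)\otimes R_i(V)$, and let
\begin{equation}\label{C}
C_\alpha=\prod_{k\ge0,\ v\in\bZ,\ (k,v)\ne(0,0)}\Lambda_{-q^kz^v}(T_v).
\end{equation}
Thus $\ind(A_\alpha/C_\alpha)$ is the contribution of $F_\alpha$ to $\Ind\cD_i$ in (\ref{loc}).

Let $\beta=p/n$ be a rational number in lowest terms, with $n\ge1$. Define the shift operator
\[
r_\beta(q^mz^h)=q^{m+\beta h}z^h .
\]
Exterior powers of a bundle vanish above its rank. Hence $r_\beta A_\alpha$ and $r_\beta C_\alpha$ are Laurent series in $q^{1/2n}$ whose coefficients are Laurent polynomials in $z$.

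Call a factor of (\ref{C}) {\em critical} if $k+\beta v=0$. After the shift, the product of the critical factors divides $\eu_n$, and the product of the other factors has an invertible leading coefficient. We may therefore define
\begin{equation}\label{eta}
\eta_\alpha^\beta=\eu_n\cdot r_\beta A_\alpha/r_\beta C_\alpha\ \in\ K_{G_y\times S^1}(TY_\alpha)((q^{1/2n})).
\end{equation}

\begin{thm}\label{extension}
Assume the hypotheses of Theorem \ref{main}, and let $M_0$ be a component of $M(n)$. There is a series $\eta^\beta\in K_{G_y\times S^1}(TX(n)|_{M_0})((q^{1/2n}))$ which restricts to $\eta^\beta_\alpha$ for every $F_\alpha\subset M_0$. If $n=1$, it can be chosen to contain no power of $q$ below $q^{-p^2e}$.
\end{thm}

\begin{thm}\label{examples}
Let $Z,a,c$ be as in Theorem \ref{converse}.

i) If $a$ or $c$ is not neutral, there are spin families of type $(a,c,\{e\})$ with $\Ind\cD_4\neq0$ and $e$ arbitrarily negative.

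ii) For every $\delta\ge1$ there are spin families of type $(a,c,\{e,e-\delta\})$ with $\Ind\cD_4\ne0$ and $e$ arbitrarily negative.
\end{thm}

Theorem \ref{extension} is proved in Section 3, and Theorem \ref{examples} in Section 4.

\subsection{\normalsize Proof of Theorem \ref{main}}

First let $\beta$ be irrational. We work with series $\sum f_{m,h}q^mz^h$ which have only finitely many terms with $m+\beta h$ below any given bound. Such series can be multiplied. Among them, the factor $\Lambda_{-t}(T_v)$ of (\ref{C}), where $t=q^kz^v$, has the inverse
\[
\begin{cases}
\Sym_t(T_v)&\text{if }k+\beta v>0,\\
(-t)^{-\rk T_v}\det T_v^*\otimes\Sym_{1/t}(T_v^*)&\text{if }k+\beta v<0.
\end{cases}
\]
The product of these inverses converges. We obtain a formal series
\[
I(\beta)=\sum_\alpha\ind(A_\alpha/C_\alpha)
\]
with coefficients in $K_{G_y}(B)$. It depends only on the signs of the numbers $k+\beta v$ with $T_v\ne0$. So it can change only when $\beta$ crosses a certain discrete closed set of rational numbers.

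Now let $\beta=p/n$, and put $I^\beta=\sum_\alpha\ind(\eta^\beta_\alpha/\eu_n)$. Let $\epsilon>0$ be small and irrational. The non-critical factors are inverted in the same way at $\beta+\epsilon$, at $\beta-\epsilon$ and in (\ref{eta}). The critical ones are inverted in powers of $z$ at $\beta+\epsilon$, and in powers of $z^{-1}$ at $\beta-\epsilon$. Thus $r_\beta I(\beta+\epsilon)$ and $r_\beta I(\beta-\epsilon)$ arise from $I^\beta$ by expanding each coefficient at $z=0$ and at $z=\infty$ respectively.

By Theorem \ref{extension} and (\ref{loc}),
\begin{equation}\label{Ibeta}
I^\beta=\sum_{M_0}\ind\eta^\beta .
\end{equation}
The coefficients of this series are Laurent polynomials, so the two expansions agree. Since $r_\beta$ is injective, $I(\cdot)$ is a constant series $I$, and $r_\beta I=I^\beta$ for every rational $\beta$.

For $\beta=0$, formula (\ref{loc}) gives $I=\Ind\cD_i$. For $\beta=p\in\bZ$, we see from (\ref{Ibeta}) and Theorem \ref{extension} that $r_p\Ind\cD_i$ has no power of $q$ below $q^{-p^2e}$. This is (\ref{support}). Letting $p\to\pm\infty$ gives i) and ii). Taking for $p$ an integer nearest to $-h/2e$ gives iii). \fin

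\subsection{\normalsize Proof of Theorem \ref{converse}}

The conditions are sufficient by Lemma \ref{natural} and Theorem \ref{main}.

For necessity, consider the operation of adding to $W$ the trivial bundle $\bC^{2j}$ with weight one, where $j\geq1$. This leaves the ordinary classes unchanged and raises every $e_\alpha$ by $j$. It multiplies the lowest nonzero $q$-coefficient of $\Ind\cD_i$ by $z^j(1-y^{-1}z^{-1})^{2j}$. The extreme coefficients of this polynomial are units, so the product involves at least two powers of $z$. Hence the operation turns a family with nonzero index into a non-rigid one.

Apply it to the families of Theorem \ref{examples}. We get a non-rigid family of type $(a,c,\cE)$ if $a$ or $c$ is not neutral, or if $\cE$ has more than one element.

Finally, take for $B$ a point and for $X$ the sphere $S^2$ rotating with speed two. Put $V=TX$ and $W=0$, and map $X$ to a fixed point of $Z$. This family has type $(a,c,\{0\})$, and $\Ind\cD_2=\pm\chi(S^2)\neq0$. The operation above then gives non-rigid families of type $(a,c,\{e\})$ for all $e>0$. \fin

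\subsection{\normalsize An example with a torsion anomaly}

Hypothesis (2.4) of [{\bf LMZ2}] asks that, for $1<n\le\infty$, the image of $\lambda_{S^1}-eu^2$ in $H^4_{\bZ_n}(M(n);\bZ)$ be pulled back from $M(n)$. Here $\bZ_\infty=S^1$, and $\lambda_{S^1}$ is the equivariant version of $\lambda$. We show that this does not imply rigidity.

Let $B=S^5/\bZ_3$. Let $\ell$ be the standard line bundle on $B$, so that $\ell^3=1$, and put $b=c_1(\ell)$. Let $X=\bC\bP^1$ rotate with speed three, and write $T=T^{(1,0)}X$. Take
\[
M=X\times B,\qquad V=0,\qquad W=T\otimes\ell,\qquad N=1 .
\]
Then $(K_W\otimes K_X^{-1})^{1/2}=\ell^2$, and $\lambda_{S^1}=tb+2b^2$ with $t=c_1(T)_{S^1}$. On $F$ we have $tb=\pm3ub=0$. The group $\bZ_3$ acts trivially on $M$, $T$ and $W$, while $M(n)=F$ for all other $n>1$. So the hypothesis holds with $e=0$.

The coefficient of $q$ in $\Ind\cD_4$ is the Dolbeault index of
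\[
\ell^2(1-\ell^{-1}T^{-1})\bigl((1-\ell)T+(1-\ell^{-1})T^{-1}\bigr).
\]
The bundles $T$ and $T^{-2}$ have indices $z^3+1+z^{-3}$ and $-(z^3+1+z^{-3})$, while $1$ and $T^{-1}$ have constant index. So the coefficient of $qz^3$ is $\ell^2(1-\ell)^2$. It is nonzero, because $c_2((1-\ell)^2)=-b^2\ne0$.

To get an effective action, multiply $X$ by a sphere of speed one and add its tangent bundle to $W$. This doubles the index, which remains non-rigid.

\section{\normalsize Proof of Theorem \ref{extension}}

We split all bundles into line bundles, construct the extension on the resulting flag bundle, and push it down to $M_0$. We may assume that $M_0$ meets $F$.

\subsection{\normalsize Reformulation on the flag bundle}

Let $\rk V=2l'$ and $\rk W=r$. The spin structures define an equivariant principal $H$-bundle $P\to M$, where $H$ is a connected covering group of $SO(2l)\times SO(2l')\times U(r)$. Let $\bT$ be the standard maximal torus of $H$, and $\Gamma$ its cocharacter lattice. We write elements of $\Gamma$ as
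\[
\nu=(\nu^X,\nu^V,\nu^W)\in\bZ^l\oplus\bZ^{l'}\oplus\bZ^r .
\]
Let $d_X(\nu),d_V(\nu),d_W(\nu)$ be the three coordinate sums. Their total is even. Therefore
\[
\varepsilon(\nu)=\tfrac12\bigl(|\nu^V|^2+|\nu^W|^2-|\nu^X|^2\bigr)
\]
is an integral quadratic form on $\Gamma$. Let $\langle\ ,\ \rangle$ be the symmetric bilinear form with $\langle\nu,\nu\rangle=2\varepsilon(\nu)$, and let $\chi_\nu$ be the character $\langle\nu,\cdot\rangle$ of $\bT$.

Let $\phi:\widehat M=P/\bT\to M$ be the flag bundle. We identify characters of $\bT$ with the associated equivariant line bundles on $\widehat M$. Then
\[
\phi^*TX=\bigoplus x_j,\qquad\phi^*V=\bigoplus v_j,\qquad\phi^*W=\bigoplus w_j .
\]
Let $\mathbf c\in H^2(\widehat M;\Gamma)$ be the Chern class of the $\bT$-bundle $P\to\widehat M$. Then $\phi^*\lambda=\varepsilon(\mathbf c)$, since this identity holds in the torsion-free group $H^4(B\bT;\bZ)$.

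Put $\vartheta(x)=(1-x^{-1})\prod_{k\ge1}(1-q^kx)(1-q^kx^{-1})$, and
\[
\theta_{1,2}(x)=x^{1/2}\vartheta(\mp x),\qquad
\theta_{3,4}(x)=\prod_{k\ge1}(1\mp q^{k-1/2}x)(1\mp q^{k-1/2}x^{-1}).
\]
These satisfy $\theta_i(qx)=\pm q^{-1/2}x^{-1}\theta_i(x)$, with the minus sign for $i=2,3$. For $t=(x,v,w)\in\bT$ let
\[
\Xi(t)=\frac{\prod_j\theta_i(v_j)\ \prod_jw_j^{1/2}\vartheta(yw_j)}{\prod_j\theta_2(x_j)} .
\]
The half-integral powers combine into characters of $\bT$. For $\tau\in\frac1n\Gamma$ define
\[
\Xi[\tau]=\Xi(q^\tau t)\prod_{j:\ \tau^X_j\in\bZ}(1-x_j^{-1})\ \in\ R(G_y\times\bT)((q^{1/2n})).
\]
The last product cancels exactly the non-invertible factors of the denominator. The functional equations give
\begin{equation}\label{quasi}
\Xi[\tau+\nu]=\pm\,y^{-d_W(\nu)}\,q^{\varepsilon(\tau)-\varepsilon(\tau+\nu)}\,\chi_\nu^{-1}\,\Xi[\tau],\qquad\nu\in\Gamma .
\end{equation}
The sign is $(-1)^{d_X(\nu)+d_W(\nu)}(\pm1)^{d_V(\nu)}$, so it is $+$ whenever $d_V(\nu)$ is even.

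For a complex bundle $E$, let $\Th(E)$ be the Dolbeault symbol class. It is multiplicative, and it restricts to $\Lambda_{-1}(E)$ on the zero section. With the sign convention $S^+-S^-=\prod(v_j^{1/2}-v_j^{-1/2})$, the symbol of $D^X\otimes Q_1(W)\otimes R_i(V)$ pulls back to $\Th(\bigoplus x_j)\prod x_j^{-1/2}$ times the numerator of $\Xi$.

Let $\widehat F_\gamma$ be a fixed component of $\widehat M$ lying over $F_\alpha$. The circle acts on $P$ over $\widehat F_\gamma$ through some $\mu_\gamma\in\Gamma$, and $\varepsilon(\mu_\gamma)=e_\alpha=e$. On $\widehat F_\gamma$, the bundle $\phi^*TY_\alpha$ is the sum of the $x_j$ with $\mu^X_{\gamma,j}=0$, and $\phi^*TX(n)$ is the sum of those with $n\mid\mu^X_{\gamma,j}$. Each normal line $x_j$ contributes a factor $1-x_j$ to both $A_\alpha$ and $C_\alpha$. Cancelling these factors gives
\[
\phi^*(A_\alpha/C_\alpha)=\Th(\phi^*TY_\alpha)\cdot\Xi(t)\prod_{j:\ \mu^X_{\gamma,j}=0}(1-x_j^{-1}),
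\]
where the last product is again cancelled formally against the denominator. The shift $r_\beta$ replaces $t$ by $q^{\beta\mu_\gamma}t$. Also, $\phi^*\eu_n$ is the product of the $(1-x_j)(1-x_j^{-1})$ with $0\ne\mu^X_{\gamma,j}\in n\bZ$. Therefore
\begin{equation}\label{split}
\phi^*\eta_\alpha^\beta=\Th(\phi^*TX(n))\big|_{\phi^*TY_\alpha}\cdot\Xi[\beta\mu_\gamma]\qquad\text{over }\widehat F_\gamma .
\end{equation}

\subsection{\normalsize The line bundle given by neutrality}

Choose a component $M_1$ of $\widehat M(n)$ lying over $M_0$. The map $\phi:M_1\to M_0$ is a proper submersion, hence a fibre bundle.

Over a point of $F\cap M_0$, we can identify the fibre of $\widehat M$ with $H/\bT$ in such a way that $S^1$ acts through some $\mu\in\Gamma$. Let $H_\mu$ be the identity component of the centralizer of $\mu(\bZ_n)$. By the conjugacy of maximal tori in $H_\mu$, the components of the $\bZ_n$-fixed set of $H/\bT$ are the $H_\mu$-orbits of the points $w\bT$, with $w$ in the Weyl group. These orbits are complex flag manifolds. The point $w\bT$ is fixed by $S^1$, with weight $w^{-1}\mu$. In particular $M_1$ contains a fixed component. Call its weight $\mu_0$.

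Since $M_1$ is connected, $\bZ_n$ acts on $P|_{M_1}$ through a single homomorphism $\bZ_n\to\bT$. So for every $\widehat F_\gamma\subset M_1$ we have
\[
\mu_\gamma=\mu_0+n\nu_\gamma,\qquad\nu_\gamma\in\Gamma .
\]

\begin{lemma}\label{line}
For all $\widehat F_\gamma\subset M_1$ we have $d_W(\nu_\gamma)\equiv0\pmod N$ and $d_V(\nu_\gamma)\equiv0\pmod2$. There is an equivariant line bundle $\cL$ on $M_1$ whose restriction to each $\widehat F_\gamma$ is equivariantly isomorphic to $\chi_{\nu_\gamma}$.
\end{lemma}

\pf Twist the action of $g\in S^1$ on $P|_{M_1}$ by $\mu_0(g)^{-1}\in\bT$. The new action factors through $S^1/\bZ_n$. Let $\bar u$ be the generator of $H^2(B(S^1/\bZ_n);\bZ)$ which pulls back to $nu$. The $S^1/\bZ_n$-equivariant Chern class $\bar{\mathbf c}$ of the twisted bundle lifts $\mathbf c$, and it restricts to $\mathbf c+\nu_\gamma\bar u$ on $\widehat F_\gamma$. Thus $\varepsilon(\bar{\mathbf c})$ is a lift of $\phi^*\lambda$, with restriction
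\[
\varepsilon(\mathbf c)+\langle\nu_\gamma,\mathbf c\rangle\,\bar u+\varepsilon(\nu_\gamma)\,\bar u^2 .
\]
By Lemma \ref{natural}, $\phi^*\lambda$ is neutral. So it has a second lift, which restricts to $\varepsilon(\mathbf c)$ on every $\widehat F_\gamma$. By the Gysin sequence, the two lifts differ by $\bar u\,b$ for some $b\in H^2_{S^1/\bZ_n}(M_1;\bZ)$. Multiplication by $\bar u$ is injective on the fixed point set, so
\[
b|_{\widehat F_\gamma}=\langle\nu_\gamma,\mathbf c\rangle+\varepsilon(\nu_\gamma)\,\bar u .
\]

Equivariant line bundles are classified by their equivariant first Chern classes [{\bf HY}]. Let $\cL$ correspond to $b$. On $\widehat F_\gamma$ it has the same ordinary Chern class as $\chi_{\nu_\gamma}$, and its $S^1$-weight is $n\varepsilon(\nu_\gamma)$. The weight of $\chi_{\nu_\gamma}$ for the original action is $\langle\nu_\gamma,\mu_\gamma\rangle$. The two weights agree, because
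\[
e=\varepsilon(\mu_\gamma-n\nu_\gamma)=e-n\langle\nu_\gamma,\mu_\gamma\rangle+n^2\varepsilon(\nu_\gamma).
\]

Now apply the same comparison to the lift $d_W(\bar{\mathbf c})\bmod N$ of $\phi^*c_1(W)\bmod N$. It shows that the numbers $d_W(\nu_\gamma)\bmod N$ are the restrictions of one class in $H^0(M_1;\bZ_N)$. This class is zero, since $\nu_\gamma=0$ on the chosen component. The lift $d_V(\bar{\mathbf c})\bmod2$ of $\phi^*w_2(V)$ gives the other congruence. \fin

\subsection{\normalsize Descent to $M_0$}

\begin{lemma}\label{connected}
The fibres of $\phi:M_1\to M_0$ are connected. Consequently the Dolbeault push-forward satisfies $\phi_!1=1$ in $K_{S^1}(M_0)$.
\end{lemma}

\pf We use the above description of the fibre over a fixed point, chosen so that the base point $\bT$ lies in $M_1$. Suppose that $w\bT\in M_1$. Then $w^{-1}\mu-\mu=n\nu$ with $\nu\in\Gamma$, and $d_V(\nu)$ is even by Lemma \ref{line}. The Weyl group permutes the coordinates of $\mu^W$, so $d_W(\nu)=0$. Hence $d_X(\nu)$ is even too. On a factor $SO(2)$ the coordinate of $\nu$ is zero. These conditions say that $\nu$ lies in the coroot lattice of $H$.

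It follows that $\xi\mapsto w^{-1}\xi-\nu$ is an element of the affine Weyl group which fixes $\mu/n$. The stabilizer of a point in that group is generated by the reflections it contains [{\bf Bo}, Ch.~V, \S3.3]. So $w$ is a product of reflections in roots whose values on $\mu$ lie in $n\bZ$. These are the roots of $H_\mu$. Thus $w\bT$ lies in the $H_\mu$-orbit of the base point, and the fibre is connected.

Every fibre is therefore a single flag manifold. The cohomology of its structure sheaf consists of the constants, which gives $\phi_!1=1$. \fin

\noindent{\em Proof of Theorem \ref{extension}}: On $M_1$, the bundle $\phi^*TX(n)$ is the sum of the $x_j$ with $n\mid\mu^X_{0,j}$. Define
\[
\zeta=\Th(\phi^*TX(n))\cdot\cL^{-p}\cdot\Xi[\beta\mu_0],\qquad\eta^\beta=\phi_!\zeta .
\]
For $\widehat F_\gamma\subset M_1$ we have $\beta\mu_\gamma=\beta\mu_0+p\nu_\gamma$ and $\varepsilon(\beta\mu_\gamma)=\beta^2e=\varepsilon(\beta\mu_0)$. So (\ref{quasi}) and Lemma \ref{line} give
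\[
\Xi[\beta\mu_\gamma]=\cL^{-p}\,\Xi[\beta\mu_0]\qquad\text{on }\widehat F_\gamma .
\]
Consider $\zeta-\phi^*\eta^\beta_\alpha$ on the total space of $\phi^*TY_\alpha$ over $M_1\cap\phi^{-1}(F_\alpha)$. By (\ref{split}), it vanishes on the fixed point set. So each of its coefficients is annihilated by an element of $\cS$.

Apply $\phi_!$, using the projection formula and Lemma \ref{connected}. We find that each coefficient of $\eta^\beta|_{TY_\alpha}-\eta^\beta_\alpha$ is annihilated by an element of $\cS$. Since $S^1$ acts trivially on $TY_\alpha$, these coefficients are zero.

If $n=1$, then (\ref{quasi}) with $\tau=0$ and $\nu=p\mu_0$ shows that $\zeta$ has no power of $q$ below $q^{-p^2e}$. The same then holds for $\eta^\beta$. \fin

\section{\normalsize Proof of Theorem \ref{examples}}

Sections 4.1 and 4.2 prove part i), and Section 4.3 proves part ii). For part i), one family with $e<0$ and nonzero index is enough, because passing to the $k$-fold action multiplies $e$ by $k^2$. In formulas for cohomology classes, a line bundle stands for its first Chern class.

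\subsection{\normalsize The case where $c$ is not neutral}

By Lemma \ref{spheres}, there is a rotating sphere on which $c$ takes a value $k\bmod N$, with $k\ge1$ and $N\nmid k$. The class $a$ vanishes on this sphere for reasons of dimension.

Let $S^1\subset SU(2)$ act on $\bC\bP^1$ and on $\omega=\mathcal O(1)$. Then the tangent bundle is $\omega^{\otimes2}$, and $\omega^2=u^2$ in equivariant cohomology. Put
\[
d=2k(k+1),\qquad E=\omega^k\oplus\bC^{d-1},\qquad X=\bP(E).
\]
Let $x^{-1}\subset E$ be the tautological line. Take for $B$ a point, and let $V=0$ and
\[
W=(E/x^{-1})\oplus x^k\omega\oplus x^{-k-1}\oplus\omega^{-1}.
\]
In $K$-theory $TX=E\otimes x-1+\omega^2$. Hence $c_1(W)=k\omega$, and $K_W\otimes K_X^{-1}$ has the equivariant square root $x^{-d/2}\omega^{-1}$. Moreover
\begin{align*}
2\lambda_{S^1}&=k^2\omega^2-x^2+(kx+\omega)^2+(k+1)^2x^2+\omega^2\\
&\qquad-(x+k\omega)^2-(d-1)x^2-4\omega^2\ =\ -2u^2 .
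\end{align*}
The cohomology of $X$ has no torsion, so $\lambda=0$ and all $e_\alpha=-1$. After passing to a multiple of the action, the composite $X\to\bC\bP^1\to Z$ is weakly equivariant. The family then has type $(a,c,\{e\})$ with $e<0$.

Put $s=y^{-1}$. The constant term of the index at $z=1$ is $\chi(X,x^{-d/2}\omega^{-1}\Lambda_{-s}W^*)$. Let $E_1,\dots,E_d$ be the summands of $E$. The push-forward to $\bC\bP^1$ of a Laurent polynomial $g(x)$ is the sum of the residues of
\[
g(x)\prod_j(1-E_j^{-1}x^{-1})^{-1}\,\frac{dx}x
\]
at the points $x=E_j^{-1}$. We apply this, with $s$ an indeterminate, to the part of the integrand coming from the first three summands of $W$:
\[
g(x)=x^{-d/2}\,\frac{\prod_j(1-sE_j^{-1})}{1-sx}\,(1-sx^{-k}\omega^{-1})(1-sx^{k+1}).
\]
Since $d/2>k$, the differential is regular at $0$ and at $\infty$. Its only other pole is $x=1/s$. By the residue theorem the push-forward is $s^{d/2}(1-s^{k+1}\omega^{-1})(1-s^{-k})$.

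Now multiply by the remaining factor $\omega^{-1}(1-s\omega)$ and use $\chi(\bC\bP^1,\omega^j)=j+1$. The result is
\[
s^{d/2+1}(s^k-1)(1-s^{-k}).
\]
This is nonzero at $s=e^{2\pi i/N}$, so $\Ind\cD_4\ne0$.

\subsection{\normalsize The case where $c$ is neutral and $a$ is not}

{\em Step 1: a two-dimensional pair.} Choose $Z_0\subset Z(n)$ so that the class $\sigma(f_0^*a)\in H^3(J,J_0;\bZ)$ of Lemma \ref{obstruction} is nonzero. Triangulate $(J,J_0)$. Let $J'$ be the $3$-skeleton of $J$, and $J_0'$ the $2$-skeleton of $J_0$. Restriction to $(J',J_0')$ is bijective on relative $2$-cochains and injective on relative $3$-cochains. So the class remains nonzero on $(J',J_0')$.

Since $J$ is connected, we can deform the inclusion $J'\to J$, relative to the $2$-skeleton, so that it sends a small ball inside each $3$-simplex to a point of $J_0$. Let $L$ be $J'$ with these open balls removed. Let $L_0$ be the union of $J_0'$ and the boundary spheres. We get a map $(L,L_0)\to(J,J_0)$.

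By excision, the pull-back of $\sigma(f_0^*a)$ to $(L,L_0)$ is a class on $(J',J_0'\cup\text{balls})$ which maps to the previous one. It is therefore nonzero. Hence the induced map $f:\Sigma(L)\to Z_0$ satisfies $f^*a\neq0$. Note that $L$ is connected and homotopy equivalent to a $2$-complex, and that $\dim L_0\le2$.

Let $j_!:H^2(L_0)\cong H^4(\Sigma(L),S(\cP))\to H^4(\Sigma(L))$ be the Gysin map. It is onto, because $H^4(S(\cP))=0$. So
\[
f^*a=j_!c_1(\ell)
\]
for some line bundle $\ell$ on $L_0$. {\em The class $c_1(\ell)$ does not extend to $L$.} Indeed, an extension $b$ would give $f^*a=\rho^*(b\,c_1(\cP))$, which is zero since $H^4(L)=0$.

Since $c$ is neutral, Lemma \ref{obstruction} and (\ref{sigma}) show that $f^*c$ is pulled back from $L$. As $H^3(L;\bZ)=0$, we have $f^*c=\rho^*c_1(W)\bmod N$ for a line bundle $W$ on $L$. If $N=1$, we take $W=0$ instead.

\medskip
{\em Step 2: the fibre and the base.} Embed $L$ in a Euclidean half-space, meeting the boundary exactly in $L_0$. Take an open neighbourhood $O$ with a retraction $(O,\partial O)\to(L,L_0)$, and pull $\cP$ and $W$ back to $O$. Choose a smooth function $\varphi$ on $O$ which is positive on $L$, has $\{\varphi\ge0\}$ compact, and has $0$ as a regular value on $O$ and on $\partial O$. Put
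\[
\Omega=\{(x,\xi):\ x\in O,\ \ \xi\in(\cP\oplus W\oplus\bR)_x,\ \ |\xi|^2=\varphi(x)\}.
\]
This is a compact manifold with boundary, and $T\Omega$ is stably $\cP\oplus W$. The section $(0,0,\sqrt\varphi)$ exhibits $(L,L_0)$ as a retract of $(\Omega,\partial\Omega)$. We choose the dimension of the half-space so that $\dim\Omega$ is odd and at least $5$.

Pull $\ell$ back to $\partial\Omega$. By Step 1, its first Chern class does not extend to $\Omega$. So its $K$-theory class does not extend either, and its coboundary satisfies
\begin{equation}\label{delta}
\partial[\ell]\ne0\quad\text{in }K^1(\Omega,\partial\Omega).
\end{equation}

Let $X=\Sigma(\Omega)$, the boundary of the disc bundle of $\cP$ over $\Omega$ with corners smoothed. Let $S^1$ act on it with speed four. The fixed point set is $\partial\Omega$, with normal bundle $\cP z^4$. Bundles pulled back from $\Omega$ carry the trivial action. The tangent bundle $TX$ is stably $\cP\oplus W\oplus\cP z^4$, so $K_W\otimes K_X^{-1}$ has the square root $\cP^{-1}z^{-2}$.

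Let $D\Omega$ be the double of $\Omega$, and put
\[
B_0=D\Omega\times S^1,\qquad B=B_0\times\bC\bP^2,\qquad M=X\times B .
\]
The manifold $B_0$ is stably complex, of even dimension at least $6$, and it contains $\Omega\times\{1\}$. Let $\xi\in K(\Omega\times B_0)$ be the restriction of the $K$-class of the diagonal of $B_0\times B_0$. Let $\kappa$ be the hyperplane bundle of $\bC\bP^2$. Choose a complex bundle $E$ on $\Omega\times B$ with
\[
[E]=\rk E+\xi\kappa .
\]
The class $\xi\kappa$ comes from the Thom space of a real bundle of rank at least $6$. Hence $c_1(E)=c_2(E)=0$.

\medskip
{\em Step 3: the bundle $V$.} Since $\dim L_0\le2$, we have $\bC^2\cong\ell\oplus\ell^{-1}$ on $L_0$. Glue the trivial bundle $\bC^2$ on $S(\cP)$ to $\ell\cP z^4\oplus\ell^{-1}$ on $D(\cP|_{L_0})$, using the tautological section of $\cP z^4$ on the first summand. This gives an equivariant bundle $U$ on $\Sigma(L)$, and hence on $X$, with $\det U=\cP z^4$.

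We have $c_2(U)=-j_!c_1(\ell)$. To see this, note that $U-2$ comes from the Thom space of $\cP|_{L_0}$. It suffices to check the formula there in the universal case, with $L_0$ replaced by $\bC\bP^\infty\times\bC\bP^\infty$. In that case restriction to the zero section is injective, and the total Chern class restricts to $(1+\ell+\cP)/(1+\ell)$, as required.

Let $V$ be the real bundle underlying
\[
z^{-1}U\oplus\cP^{-1}\oplus E .
\]
The determinant of this complex bundle is $z^2$, so $V$ has an invariant spin structure. Using $H^4(L)=0$, we get $\frac12p_1(V)=-c_2(U)=f^*a$ and $\frac12p_1(W-TX)=0$. So $\lambda=f^*a$.

At every fixed point, the nonzero weights are $3,-1$ for $V$ and $4$ for $TX$. Thus $e_\alpha=-3$ for all $\alpha$. After passing to the $n$-fold action, the map $M\to\Sigma(L)\to Z$ is weakly equivariant, and the family has type $(a,c,\{-3n^2\})$. It remains to show that the index is nonzero, which we do for the action of speed four.

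\medskip
{\em Step 4: the index.} Let $\pi_!$ denote push-forward along $\partial\Omega$. By (\ref{loc}),
\[
\Ind(D^X\otimes\psi)=\pm\,\pi_!\Bigl(\frac{z^2\,\psi|_{\partial\Omega\times B}}{\cP z^4-1}\Bigr),\qquad\psi\in K_{S^1}(M).
\]
By bordism invariance, $\pi_!$ kills every class that extends over $\Omega\times B$. So the index is zero for $\psi\in K(\Omega\times B)[z,z^{-1}]$.

Put $U'=z^{-1}U\oplus z\overline U$. On the fixed point set $U-2=\ell(\cP z^4-1)$. It follows that for $\psi\in K(\Omega\times B)$,
\begin{equation}\label{Uprime}
\Ind(D^X\otimes U'\otimes\psi)=\pm\bigl(z\,\pi_!(\ell\psi)-z^{-1}\pi_!(\ell^{-1}\cP^{-1}\psi)\bigr).
\end{equation}

Write $V\otimes\bC=U'\oplus V'$, where $V'=\cP\oplus\cP^{-1}\oplus E\oplus\overline E$. The coefficient of $q$ in $\cD_4$ is $D^X$ twisted by
\[
\Lambda_{-1/y}(\overline W)\otimes\bigl(\Lambda^2U'+U'\otimes V'+\Lambda^2V'+TX\otimes\bC-yW-y^{-1}\overline W\bigr).
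\]
The last four terms come from $K(\Omega\times B)[z,z^{-1}]$ and contribute nothing. Expand the index in the basis $\kappa^{-1},1,\kappa$ of $K(B)$ over $K(B_0)$. The term $\Lambda^2U'$ is pulled back from $X$, so it contributes only to the coefficient of $1$. The coefficient of $\kappa$ in $V'$ is $\xi$. Recall also that either $W=0$, or $N\geq2$ and $W$ is a line bundle. By (\ref{Uprime}), the coefficient of $qz\kappa y^0$ in $\Ind\cD_4$ is therefore
\[
\pm\pi_!(\ell\xi)=\pm\iota_![\ell]\in K(B_0),
\]
where $\iota:\partial\Omega\to B_0$ is the inclusion.

This inclusion has trivial normal bundle, and $\iota_!$ is, up to sign, the composite
\[
K^0(\partial\Omega)\xrightarrow{\ \partial\ }K^1(\Omega,\partial\Omega)\longrightarrow K^1(D\Omega)\longrightarrow K^0(D\Omega\times S^1).
\]
The second map is injective, because $D\Omega$ retracts onto its other half. The third is injective by the K\"unneth formula. By (\ref{delta}), $\Ind\cD_4\ne0$. This proves part i).

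\subsection{\normalsize The case of two values}

Let $s\geq2$ be even, and put $k=s+\delta$ and $d=2k^2$. Take for $B$ a point, and let
\[
X=\bP(\bC^{d-s}\oplus z\bC^s),\qquad x=\mathcal O(1),\qquad V=x^kz\oplus x^k\oplus z,\qquad W=0 .
\]
The determinants of $TX$ and $V$ are $x^dz^s$ and $x^{2k}z^2$. Both are squares, so this is a spin family. A direct computation gives
\[
\lambda_{S^1}=\delta\,xu+(1-s/2)u^2 .
\]
Hence $\lambda=0$. The fixed components $F_0=\bP(\bC^{d-s})$ and $F_1=\bP(z\bC^s)$ have $e_0=1-s/2$ and $e_1=e_0-\delta$. Mapping $X$ to a fixed point of $Z$, we get a family of type $(a,c,\{e_0,e_0-\delta\})$, with $e_0$ as negative as we like.

Fix $0<q<1$. The contributions $I_0(z)$ and $I_1(z)$ of $F_0$ and $F_1$ to $\Ind\cD_4$ are meromorphic on $\bC^*$, with poles in $q^{\bZ}$. The functional equations of Section 3.1 show that replacing $z$ by $q^pz$ multiplies the integrand on $F_\alpha$ by $q^{-p^2e_\alpha}$ and by the $(-p)$-th power of a line bundle of weight $2e_\alpha$. Taking Chern characters, we get
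\[
I_\alpha(q^pz)=q^{-p^2e_\alpha}z^{-2pe_\alpha}\,G_\alpha(p,z),\qquad p\in\bZ,
\]
where $G_\alpha$ is a polynomial in $p$ and $G_\alpha(0,z)=I_\alpha(z)$.

Suppose that $\Ind\cD_4=0$, so that $I_0+I_1=0$. For $z\notin q^{\bZ}$ we then have
\[
G_0(p,z)=-q^{p^2\delta}z^{2p\delta}G_1(p,z)\longrightarrow0\qquad(p\to\infty).
\]
A polynomial in $p$ that tends to zero is zero. So $I_0=0$ for every $q$. But with $z=e^t$,
\[
\lim_{q\to0}I_0=\pm\mathop{\rm Res}_{x=0}\frac{dx}{(2\sinh\frac x2)^{d-s}\,(2\sinh\frac{x+t}2)^{s}} .
\]
As $t\to0$, this is asymptotic to $\pm\binom{-s}{d-s-1}t^{1-d}$, so it is not zero. This contradiction proves part ii), and with it Theorem \ref{examples}. \fin

\end{document}
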